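# Large deviations principle for the atoms of the spectral measure of sub-Gaussian Wigner matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute, at speed $N^2$, the probability that a proportion $p$ of the eigenvalues of a real Wigner matrix gather at one point. The law of the entries is an arbitrary sub-Gaussian law. If its largest atom has mass $e^{-h}$, the rate function is $\frac h2\min\{p(2-p),(1+p)^2/4\}$, which has a first order transition at $p=1/5$. This gives large deviations principles for the corank and for the largest eigenvalue multiplicity. It also gives the exact rate of the empirical spectral measure along a curve joining the semicircle law to $\delta_0$. For Rademacher entries, we determine all measures of finite rate and compute the rate on two further families.

## 1 Introduction and main result

The empirical spectral measure of a Gaussian Wigner matrix satisfies a large deviations principle (LDP) with speed $N^2$ [BG]. For tails heavier than Gaussian, deviations come from a few large entries and the speed is smaller. This case was solved by Bordenave and Caputo [BC] for the spectral measure and by Augeri [A1] for the largest eigenvalue. Both questions for non-Gaussian sub-Gaussian entries are posed as open in [A1].

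The upper tail of the largest eigenvalue is now well understood [GH, AGH, CDG]. The spectral measure has been treated for sparse matrices [A2], but the dense case, at speed $N^2$, has resisted. One difficulty is that the logarithmic energy, which governs the Gaussian case, is infinite at every measure with an atom, whereas discrete matrices produce such measures at finite cost. We find the exact cost of an atom for every sub-Gaussian law.

A special case is the probability that the corank is at least $k$. For matrices with independent entries, the sharp rate for fixed $k$ is in [JSS], and bounds $e^{-ckN}$ are in [Ru, HKSS]. For symmetric matrices, Han [Ha] proved such a bound for $k\le c\sqrt N$. Further exponential rank bounds are in [LYY], and the sharp singularity rate for signs is in [O]. We know of no earlier determination of the rate for symmetric matrices when $k$ is proportional to $N$. The spectral measure requires more than this, since the eigenvalues are only assumed to be within $o(1)$ of each other, so that no exact linear relation is available.

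### Main result

**1.1 Assumption.** $X$ is a real symmetric $N\times N$ matrix whose entries on and above the diagonal are independent. The $(X_{i,j})_{i<j}$ are i.i.d. with variance $1$, the $(X_{i,i})$ are i.i.d., and $\mathbb E e^{\kappa X_{1,2}^2}+\mathbb E e^{\kappa X_{1,1}^2}<\infty$ for some $\kappa>0$. Define $h\in(0,+\infty]$ by
$$e^{-h}=\max_{a\in\mathbb R}\mathbb P(X_{1,2}=a).$$
If $h<\infty$, some maximizer $a$ satisfies $\mathbb P(X_{1,1}=a)>0$.

The last condition is automatic when all entries have the same law, and it is used only for lower bounds. Let $X_N=X/\sqrt N$ and let $\mu_{X_N}$ be its empirical spectral measure. Set $J(0)=0$ and
$$J(p)=\begin{cases}\dfrac h2\,p(2-p)&\text{if }0<p\le 1/5,\\[2mm] \dfrac h8\,(1+p)^2&\text{if }1/5\le p\le 1.\end{cases}$$

**1.2 Theorem.** *Under Assumption 1.1, let $\varepsilon_N\ge0$ be any sequence tending to $0$. Each of the two sequences*
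$$\mu_{X_N}([-\varepsilon_N,\varepsilon_N]),\qquad \sup_{\lambda\in\mathbb R}\mu_{X_N}([\lambda-\varepsilon_N,\lambda+\varepsilon_N])$$
*satisfies an LDP on $[0,1]$ with speed $N^2$ and good rate function $J$.*

With $\varepsilon_N=0$, these are the corank and the largest multiplicity, divided by $N$. For example, for $0<u\le1$, the number of graphs on $N$ labelled vertices whose adjacency matrix has rank at most $uN$ is $2^{(\max\{u^2/2,\;u/2-u^2/8\}+o(1))N^2}$.

Let $d$ be the Lévy distance. Define the local rates $I^-\le I^+$ by
$$I^-(\mu)=-\lim_{\delta\to0}\limsup_{N\to\infty}\frac1{N^2}\log\mathbb P\big(d(\mu_{X_N},\mu)<\delta\big),$$
and by the same formula with $\liminf$ for $I^+$.

For $p\le1/5$, let $\mu_p=p\delta_0+(1-p)\sigma_{1-p}$, where $\sigma_v$ is the semicircle law of variance $v$. For $p>1/5$, put $u=(1-p)/2$ and let $\mu_p$ be the law with Stieltjes transform $G=ug_1+(1-u)g_2$. Here $g_1,g_2$ are the Stieltjes transforms solving $g_1=(z-G)^{-1}$ and $g_2=(z-ug_1)^{-1}$.

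**1.3 Theorem.** *Under Assumption 1.1, every probability measure $\mu$ with an atom of mass at least $p$ satisfies $I^-(\mu)\ge J(p)$. This is sharp: $I^-(\mu_p)=I^+(\mu_p)=J(p)$ for all $p\in[0,1]$.*

**1.4 Theorem.** *Assume that all entries are uniform signs. Let $\mathcal K$ be the set of centered probability measures with variance at most $1$.*

*(a) $I^+\le\frac12\log2$ on $\mathcal K$, and $I^-=+\infty$ outside $\mathcal K$.*

*(b) If $\mu\in\mathcal K$ is supported on at most two points, then $I^\pm(\mu)=\frac12\log 2$.*

*(c) If $\varrho$ is a finitely supported law on $\{0,1,2,\dots\}$ with mean $1$ and $\varrho(\{0\})=p\le1/5$, then $I^\pm(\varrho\boxtimes\sigma_1)=\frac12p(2-p)\log2$.*

We do not prove that $I^-=I^+$ everywhere, so the full LDP for $\mu_{X_N}$ is not settled here.

## 2 Heuristics and lower bound

Assume $h<\infty$. Let $r=\lfloor(1-p)N\rfloor$, and let $w\le r/2$ be a nonnegative integer. Leave the first $w$ rows and columns free. In the remaining block of size $N-w$, force every entry to equal $a$, except in a principal submatrix of size $r-2w$. Subtracting $a$ from all entries leaves a matrix of rank at most $2w+(r-2w)$. Hence $X$ has rank at most $r+1$, on an event of probability
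$$\exp\Big(-\tfrac h2\big[(N-w)^2-(r-2w)^2\big]+O(N)\Big).$$

The bracket is concave in $w$. For real $0\le r\le n$ we therefore define
$$\Psi(n,r)=\tfrac12\min_{0\le w\le r/2}\big[(n-w)^2-(r-2w)^2\big]=\tfrac12\min\{n^2-r^2,\ (n-r/2)^2\},$$
and we set $\Psi(n,r)=0$ for $r\ge n$. Then $h\Psi(N,(1-p)N)=J(p)N^2$. The best choice is $w=0$ for $p\le1/5$, and $w=\lfloor r/2\rfloor$ for $p>1/5$.

Condition on this optimal event. Up to its diagonal and a perturbation of bounded rank, $X$ is then a centered matrix with independent entries and a block variance profile. So $\mu_{X_N}\to\mu_p$ in probability (see [AZ]). This proves, for every $\delta>0$,
$$\liminf_{N\to\infty}\frac1{N^2}\log\mathbb P\big(\operatorname{corank}X\ge pN-1,\ d(\mu_{X_N},\mu_p)<\delta\big)\ge-J(p).\tag{1}$$

To leading order, $\Psi(n,r)$ is the smallest codimension of a linear space of symmetric matrices of rank at most $r$ [Me]. Theorem 1.2 says that no nonlinear or approximate mechanism is cheaper.

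We will use that $\Psi$ is $O(N)$-Lipschitz for $n\le N$, and that
$$\tfrac12(n^2-k^2)+\Psi(k-\rho,r-2\rho)\ge\Psi(n,r)\qquad\text{for }0\le2\rho\le r\le k\le n.\tag{2}$$
Indeed, $2\Psi(k-\rho,r-2\rho)$ is the minimum of $(k-w)^2-(r-2w)^2$ over $\rho\le w\le r/2$, and $n^2-k^2\ge(n-w)^2-(k-w)^2$.

## 3 Outline of proof

We order the indices so that a first principal minor carries almost all the rank, and we add the other rows by blocks. Given the current minor $D$, there are two cases.

- Adding a block without raising the rank costs about $h$ per entry. If this always happens, the total cost is $\frac h2(N^2-r^2)$.
- It is substantially cheaper. We then find a subspace of codimension $\rho\ge cN$ on which the rank of $D$ drops by $2\rho$. This subspace lies in a deterministic family of size $e^{o(N^2)}$, so a union bound, induction on the rank and (2) finish the proof.

In the second case, the new columns satisfy quadratic relations. Sections 4 and 5 show that discrete vectors satisfying such relations concentrate near almost isotropic subspaces. These subspaces depend on $D$ and are too many for a union bound. In Section 6, a reverse Minkowski theorem extracts from them rational subspaces of small height. A second use of Section 5 shows that there are essentially only $e^{o(N^2)}$ of those. The induction is in Section 7, and Theorem 1.4 is proved in Section 8.

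**Notation.** Statements involving $O(\cdot)$ and $o(\cdot)$ concern sequences or subsequences of objects. A statement that holds for all admissible sequences holds uniformly over a uniformly admissible family, as one sees by choosing a worst member for each $N$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm, $P_E$ for the orthogonal projection on $E$, and $\mathcal I$ for mutual information.

Let $\operatorname{rk}_tA$ be the number of singular values of $A$ larger than $t$. Then
$$\operatorname{rk}_{t+t'}(A+B)\le\operatorname{rk}_tA+\operatorname{rk}_{t'}B,\qquad\operatorname{rk}_{tt'}(AB)\le\operatorname{rk}_tA+\operatorname{rk}_{t'}B.$$
For sequences of matrices of dimensions $O(N)$, we use three notions:

- $A$ is *tight* if $\lim_{t\to\infty}\limsup_N N^{-1}\operatorname{rk}_tA=0$. This holds if $\|A\|_{HS}^2=O(N)$.
- $A\approx B$ if $\operatorname{rk}_t(A-B)=o(N)$ for every $t>0$. This holds if $\|A-B\|_{HS}^2=o(N)$.
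- $\operatorname{rk}A\lesssim r$ if $\operatorname{rk}_tA\le r+o(N)$ for every $t>0$.

The last two relations are preserved under multiplication by tight matrices, and the last one is invariant under $\approx$.

## 4 Anti-concentration inequalities

Fix $\tau\in(0,1)$. Let $x\in\mathbb R^n$ be a random vector taking finitely many values, with $|x|\le\sqrt n$. Following [E, EM], we condition on a weak Gaussian observation of $x$.

Let $g$ be an independent standard Gaussian vector. The conditional covariance $\Sigma(t)=\operatorname{Cov}(x\mid x+g/\sqrt t)$ satisfies $\frac d{dt}\mathbb E\operatorname{tr}\Sigma(t)=-\mathbb E\operatorname{tr}\Sigma(t)^2$ (see [E, EM]). Hence there is $t\in[\tau,2\tau]$, depending only on the law of $x$, such that $\hat x=x+g/\sqrt t$ and $\Sigma_x=\Sigma(t)$ satisfy
$$\mathbb E\|\Sigma_x\|_{HS}^2\le n/\tau,\qquad\mathcal I(x;\hat x)\le tn/2\le\tau n.\tag{3}$$
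Let $m_x=\mathbb E(x\mid\hat x)$, and let $\Pi_x$ be the spectral projection of $\Sigma_x$ on $(\tau,\infty)$. Then
$$\Sigma_x\succeq\tau\Pi_x,\qquad\mathbb E|(1-\Pi_x)(x-m_x)|^2\le\tau n.\tag{4}$$

**4.1 Lemma.** *Let $\zeta$ be independent of $(x,g)$, with $|\zeta|\le2\sqrt n$ and $\|\langle\zeta,u\rangle\|_{L^3}\le3|u|/\sqrt\tau$ for all $u\in\mathbb R^n$. For fixed $\varepsilon>0$,*
$$\mathbb E\Big[\frac{\langle\zeta,\Sigma_x\zeta\rangle}n\,\mathbf 1_{|\langle x,\zeta\rangle|\le\varepsilon\sqrt n}\Big]\le\frac{10\varepsilon}{\sqrt\tau}+o(1).$$

*Proof.* Put $Z=\langle x,\zeta\rangle/\sqrt n$. We first prove an approximate Stein identity: uniformly for bounded $\omega$,
$$\mathbb E\Big[\frac{\langle x-m_x,\zeta\rangle}{\sqrt n}e^{i\omega Z}\Big]=i\omega\,\mathbb E\Big[\frac{\langle\zeta,\Sigma_x\zeta\rangle}ne^{i\omega Z}\Big]+O(\omega^2n^{-1/4}).\tag{5}$$

Write $g=(g_1+g_2)/\sqrt2$ with $g_1,g_2$ independent standard Gaussian vectors, and set $x_l=x+\sigma g_l$ with $\sigma^2=2/t$. Then $\hat x=(x_1+x_2)/2$, and $x_1-x_2$ is independent of $(x,\hat x)$. So the law of $x$ given $(x_1,x_2)$ is its law given $\hat x$.

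Let $v=\omega\sigma\zeta/\sqrt n$ and $\chi_l=\exp(i\langle g_l,v\rangle+|v|^2/2)$. With $\mathbb E_\zeta$ denoting integration over $\zeta$ only, define
$$F=\mathbb E_\zeta[\zeta e^{i\omega Z}],\qquad\hat F=\mathbb E_\zeta[\zeta e^{i\omega Z}\chi_1],$$
$$A=\frac{i\omega}{\sqrt n}\mathbb E_\zeta[\zeta\zeta^Te^{i\omega Z}],\qquad\hat A=\frac{i\omega}{\sqrt n}\mathbb E_\zeta[\zeta\zeta^Te^{i\omega Z}\chi_2].$$
Note that $\hat F$ is a function of $x_1$ alone, and $\hat A$ is a function of $x_2$ alone.

Let primes refer to an independent copy $\zeta'$ of $\zeta$, and put $b=\langle v,v'\rangle$, which is bounded. Gaussian integration shows that $\chi_l-1$ and $\chi_l'-1$ have Hermitian covariance $e^b-1$. After removing the linear terms $i\langle g_l,v\rangle$ and $i\langle g_l,v'\rangle$, the covariance is $e^b-1-b$. Since $\mathbb E|\langle\zeta,\zeta'\rangle|^3=O(n^{3/2})$,
$$\mathbb E|\hat F-F-\sigma Ag_1|^2\le\mathbb E\big[|\langle\zeta,\zeta'\rangle|\,|e^b-1-b|\big]=O(\omega^4n^{-1/2}),$$
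$$\mathbb E\|\hat A-A\|_{HS}^2\le\frac{\omega^2}n\mathbb E\big[\langle\zeta,\zeta'\rangle^2|e^b-1|\big]=O(\omega^4n^{-1/2}).$$
As $g_1$ is independent of $\hat A-A$, the second bound also holds for $\mathbb E|(\hat A-A)g_1|^2$. Using $\sigma g_1=x_1-x$, we obtain
$$F=(\hat F-\hat Ax_1)+\hat Ax+R,\qquad\mathbb E|R|^2=O(\omega^4n^{-1/2}).$$

The left side of (5) is $n^{-1/2}\mathbb E[(x-m_x)^TF]$. The term $\hat F-\hat Ax_1$ is a function of $(x_1,x_2)$ and contributes $0$. The term $R$ contributes $O(\omega^2n^{-1/4})$. The term $\hat Ax$ contributes $n^{-1/2}\mathbb E\operatorname{tr}(\Sigma_x\hat A)$, and by (3), replacing $\hat A$ by $A$ costs $O(\omega^2n^{-1/4})$. This proves (5).

Now take $f(z)=\int_0^{z/\varepsilon}(\sin u/u)^2du$. Then $f(z)=\int\varphi(\omega)\frac{e^{i\omega z}-1}{i\omega}d\omega$ with $\varphi$ bounded and compactly supported. Since $\mathbb E\langle x-m_x,\zeta\rangle=0$, integrating (5) gives
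$$\mathbb E\Big[\frac{\langle\zeta,\Sigma_x\zeta\rangle}nf'(Z)\Big]=\mathbb E\Big[\frac{\langle x-m_x,\zeta\rangle}{\sqrt n}f(Z)\Big]+o(1)\le\frac{3\pi}{2\sqrt\tau}+o(1).$$
We conclude using $f'\ge(2\varepsilon)^{-1}\mathbf 1_{[-\varepsilon,\varepsilon]}$. ∎

Anti-concentration of inner products was proved in [RY] for independent sign vectors whose entropy rates have sum larger than one bit. The next statement has no such threshold and allows dependence.

**4.2 Proposition.** *Let $x,y$ be two vectors as above, possibly dependent, observed with independent noises. Let $\|Q\|\le1$, $a\in\mathbb R$ and $\varepsilon_n\to0$. Then*
$$\mathbb P\big(|\langle x,Qy\rangle-a|\le\varepsilon_n\sqrt n,\ \|\Pi_xQ\Pi_y\|_{HS}^2\ge\tau n\big)\le o(1)\,\big(1+\mathcal I(x;y)\big),$$
*where $o(1)$ depends only on $\tau$ and $(\varepsilon_n)$.*

*Proof.* Call the event $\mathcal E$. By Lemma 9.3, it suffices to prove $\mathbb P(\mathcal E)=o(1)$ when $x$ and $y$ are independent.

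Let $y'$ be a conditionally independent copy of $y$ given $\hat y$, and put $\zeta=Q(y-y')$. Both $\hat y-y$ and $\hat y-y'$ are centered Gaussian with covariance at most $1/\tau$. Hence $\zeta$ satisfies the assumptions of Lemma 4.1. Let $\mathcal B=\{\|\Pi_xQ\Pi_y\|_{HS}^2\ge\tau n\}$. Conditioning on $(x,\hat x,\hat y)$ and using Cauchy–Schwarz,
$$\mathbb P(\mathcal E)^2\le\mathbb P\big(\mathcal B\cap\{|\langle x,\zeta\rangle|\le2\varepsilon_n\sqrt n\}\big).\tag{6}$$

Put $B=Q^T\Pi_xQ$ and $S=\langle y-y',B(y-y')\rangle$. By (4), $\langle\zeta,\Sigma_x\zeta\rangle\ge\tau S$. On $\mathcal B$ we also have
$$\mathbb E(S\mid\hat x,\hat y)=2\operatorname{tr}(B\Sigma_y)\ge2\tau^2n.$$
The expected conditional variance of $S$ is $O(n^{3/2})$, for the following two reasons.

- Each of $\langle y,By\rangle$ and $\langle y',By'\rangle$ is within $O(\sqrt n)$ in $L^2$ of $\langle\hat y,B\hat y\rangle-\operatorname{tr}B/t$, where $t$ is the parameter of $\hat y$.
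- By (3), $\mathbb E(\langle y,By'\rangle-\langle m_y,Bm_y\rangle)^2\le4n\,\mathbb E\|\Sigma_y\|=O(n^{3/2})$.

So, outside an event of probability $o(1)$, $\mathcal B$ implies $\langle\zeta,\Sigma_x\zeta\rangle\ge\tau^3n$. By Lemma 4.1, the right side of (6) is at most $10\varepsilon\tau^{-7/2}+o(1)$ for every fixed $\varepsilon>0$. ∎

## 5 An inverse theorem for Gram matrices

**5.1 Theorem.** *Let $m\asymp n$, and let $Q$, $G$ be deterministic matrices with $\|Q\|\le1$. Let $w_1,\dots,w_m\in\mathbb R^n$ be random vectors with arbitrary dependence, each taking at most $e^{O(n)}$ values. Assume that, surely,*
$$\max_i|w_i|^2=O(n),\qquad\sum_{i,j}\big(\langle w_i,Qw_j\rangle-G_{i,j}\big)^2=o(n^3).$$
*Then there are $\delta=o(1)$, a set $S$ of $m-o(m)$ indices, vectors $a_i$ and orthogonal projections $\Pi_i$, all deterministic, such that $\|\Pi_iQ\Pi_i\|_{HS}\le\delta\sqrt n$ for $i\in S$, and*
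$$\mathbb P\big(|(1-\Pi_i)(w_i-a_i)|\le\delta\sqrt n\ \text{ for all }i\in S\big)\ge e^{-o(n^2)}.$$

*Proof.* Rescale so that $|w_i|\le\sqrt n$, and fix $\tau\in(0,1)$.

*First step.* We use the pinning argument of [Mo, RT]. Let $i_1,i_2,\dots$ be independent uniform indices, and let $\mathcal F_k=(i_l,w_{i_l})_{l\le k}$. The average entropies $H_k=\frac1m\sum_iH(w_i\mid\mathcal F_k)$ satisfy $H_0=O(n)$ and
$$H_k-H_{k+1}=\frac1{m^2}\sum_{i,j}\mathcal I(w_i;w_j\mid\mathcal F_k).$$
Choose $k\le\tau m$ for which this difference is $O(1/\tau)$.

Conditionally on $\mathcal F_k$, attach to each $w_i$ the objects $\hat w_i,m_i,\Pi_i$ of Section 4, with independent noises. For some $\varepsilon_n\to0$, all but $o(m^2)$ pairs satisfy $|\langle w_i,Qw_j\rangle-G_{i,j}|\le\varepsilon_n\sqrt n$. Apply Proposition 4.2 conditionally to each pair $i\ne j$. With $\bar\Pi=\frac1m\sum_i\Pi_i$, we get for large $n$
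$$\mathbb E\operatorname{tr}(\bar\Pi Q\bar\Pi Q^T)=\frac1{m^2}\sum_{i,j}\mathbb E\|\Pi_iQ\Pi_j\|_{HS}^2\le2\tau n.$$

*Second step.* Let $P$ be the spectral projection of $\bar\Pi$ on $(\tau^{1/3},1]$. Since $P\preceq\tau^{-1/3}\bar\Pi$, we have $\mathbb E\|PQP\|_{HS}^2\le2\tau^{1/3}n$. Moreover,
$$\frac1m\sum_i\|(1-P)\Pi_i\|_{HS}^2=\operatorname{tr}\big((1-P)\bar\Pi\big)\le\tau^{1/3}n,$$
and $\|\Pi_iQ\Pi_i\|_{HS}\le\|PQP\|_{HS}+2\|(1-P)\Pi_i\|_{HS}$. Together with (4), this shows that
$$\Delta_i=\|\Pi_iQ\Pi_i\|_{HS}^2+|(1-\Pi_i)(w_i-m_i)|^2$$
satisfies $\frac1m\sum_i\mathbb E\Delta_i\le13\tau^{1/3}n$. So the event $\mathcal G$ that $\Delta_i\le\tau^{1/6}n$ for all but at most $26\tau^{1/6}m$ indices has probability at least $1/2$.

*Third step.* The $m_i$ and $\Pi_i$ are functions of $\mathcal D=(\mathcal F_k,\hat w_1,\dots,\hat w_m)$. By (3), $\mathcal I(w_1,\dots,w_m;\mathcal D)=O(\tau n^2)$. By Lemma 9.3, $\mathcal G$ has probability at least $e^{-O(\tau n^2)}$ when $\mathcal D$ is sampled independently of $(w_i)$. Fix a value of $\mathcal D$ achieving this bound, and put $a_i=m_i$. Fix the set of good indices at the cost of a factor $2^{-m}$. Finally, let $\tau\to0$ slowly. ∎

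## 6 Lattice subspaces

A subspace $E\subset\mathbb R^n$ is *rational* if it is spanned by integer vectors. For a positive definite quadratic form $q$, let $\det_qE$ be the covolume of $E\cap\mathbb Z^n$ in $(E,q)$. The Euclidean covolume $\det E$ is the *height* of $E$. Recall that $\det E=\det E^\perp\ge1$.

### Subspaces of small height

**6.1 Proposition.** *Fix $K\ge1$. There is a family of $e^{o(n^2)}$ subspaces of $\mathbb R^n$ such that every rational $E$ with $\det E\le K^n$ satisfies $\|P_E-P_{E'}\|_{HS}^2=o(n)$ for some member $E'$.*

*Proof.* Fix $\beta\in(0,1)$. Let $\mathcal E$ be a maximal family of rational subspaces of height at most $K^n$ with pairwise distances $\|P_E-P_{E'}\|_{HS}^2>10\beta n$. It suffices to prove $|\mathcal E|\le e^{o(n^2)}$, and then to let $\beta\to0$ slowly.

Put $\hat E=E\times E^\perp\subset\mathbb R^{2n}$. Let $\Omega_E$ be the set of integer points of $\hat E$ of norm at most $R\sqrt n$, where $R$ is a large constant. By Lemma 9.2, $|\Omega_E|\ge R^nK^{-2n}$.

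Call an orthogonal projection $\Pi$ *far from $E$* if the restriction of $1-\Pi$ to $\hat E$ has $j\ge\beta n$ singular values larger than $\sqrt\beta$. We claim that in this case, for any $a$, the condition $|(1-\Pi)(w-a)|\le\sqrt n$ holds for at most a fraction $e^{-n}$ of the points $w\in\Omega_E$.

Let $F\subset\hat E$ be the span of the $j$ corresponding singular vectors. The difference of two such points has a component in $F$ of norm at most $2\sqrt{n/\beta}$. The unit cubes centered at these points therefore lie in a product of two balls. One has radius $3R\sqrt n$ in $\hat E\cap F^\perp$, and the other has radius $3\sqrt{n/\beta}$ in the orthogonal complement of that space. So there are at most $R^{n-j}C_\beta^n$ such points. The claim follows if $R^\beta\ge eC_\beta K^2$.

Now sample $E$ uniformly from $\mathcal E$ and, given $E$, sample $w_1,\dots,w_n$ independently and uniformly from $\Omega_E$. With $Q=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, we have $\langle w_i,Qw_j\rangle=0$ for all $i,j$. Theorem 5.1 provides $S$, $a_i$ and $\Pi_i$. Since $Q$ is orthogonal,
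$$\|\Pi_iQ\Pi_i\|_{HS}^2=\operatorname{tr}(\Pi_i\,Q\Pi_iQ^T)\ge2\operatorname{rank}\Pi_i-2n.$$
Thus $\operatorname{rank}\Pi_i\le n+o(n)$ for $i\in S$. If such a $\Pi_i$ is not far from $E$, then
$$\|\Pi_i-P_{\hat E}\|_{HS}^2=\operatorname{rank}\Pi_i-n+2\|(1-\Pi_i)P_{\hat E}\|_{HS}^2\le5\beta n.$$
Since $\|P_{\hat E}-P_{\hat E'}\|_{HS}^2=2\|P_E-P_{E'}\|_{HS}^2$, this happens for at most one $E\in\mathcal E$ for each $i$. Theorem 5.1 and the claim therefore give
$$e^{-o(n^2)}\le n/|\mathcal E|+e^{-n|S|},$$
which implies $|\mathcal E|\le e^{o(n^2)}$. ∎

### Ellipsoids of large probability

Fix an integer $s$ and $\theta\in(0,\infty)$. Call a law on $\mathbb R$ *regular* if it is supported on at most $s$ points of $[-s,s]$ and gives mass at most $e^{-\theta}$ to every closed interval of length $1/s$.

Let $x\in\mathbb R^k$, $k\le N$, have independent regular coordinates, not necessarily with the same law. A *box of dimension $d$* is a set of $d$ coordinates together with, for each of them, two atoms at distance larger than $1/s$. A subset $A$ of the support of $x$ *shatters* the box if its projection on these coordinates contains all $2^d$ vertices. The next lemma is a weighted form of Pajor's proof of the Sauer–Shelah lemma [P].

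**6.2 Lemma.** *$\mathbb P(x\in A)\le\sum_{\mathfrak b}e^{-\theta(k-\dim\mathfrak b)}$, where the sum runs over the boxes shattered by $A$.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. For a box $\mathfrak b$ on the first $k-1$ coordinates, let $V_{\mathfrak b}$ be the set of atoms $v$ such that the section of $A$ at $x_k=v$ shatters $\mathfrak b$. By induction,
$$\mathbb P(x\in A)\le\sum_{\mathfrak b}e^{-\theta(k-1-\dim\mathfrak b)}\,\mathbb P(x_k\in V_{\mathfrak b}).$$
If $V_{\mathfrak b}$ is nonempty with diameter at most $1/s$, the last factor is at most $e^{-\theta}$, and $A$ shatters $\mathfrak b$. If its diameter is larger, $A$ shatters an extension of $\mathfrak b$ of dimension $\dim\mathfrak b+1$. In both cases the term is at most the weight of a box shattered by $A$, and these boxes are distinct. ∎

**6.3 Proposition.** *For $\eta>0$, there is $c=c(s,\theta,\eta)>0$ with the following property. Fix $M>0$ and put $\rho=\lceil cN\rceil$. There is a family $\mathcal U$ of $e^{o(N^2)}$ matrices of size $k\times\rho$ with orthonormal columns, depending only on these parameters and on the law of $x$, such that the following holds. If a set $A$ and a $k\times k$ matrix $\Gamma$ satisfy*
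$$\mathbb P(x\in A)\ge e^{-\theta k+\eta N/2},\qquad|\Gamma(u-u')|^2\le MN\quad\text{for all }u,u'\in A,$$
*then there are $U\in\mathcal U$ and $U'\approx U$ such that $\Gamma U'$ is tight.*

*Proof.* We may assume that $A$ lies in the support of $x$. The hypothesis forces $k\asymp N$. There are at most $\binom Nds^{2d}$ boxes of dimension $d$. By Lemma 6.2, $A$ shatters a box of dimension $d\ge3cN$, with $c=c(s,\theta,\eta)>0$.

Let $n=sk$. Listing the atoms of each coordinate defines a linear map $\pi:\mathbb R^n\to\mathbb R^k$, with $\|\pi\|\le s^2$, such that every $u$ in the support equals $\pi\tilde u$ for some $\tilde u\in\{0,1\}^n$. Let $R$ be a large integer. Below, $C$ denotes constants independent of $R$. Set
$$q(z)=|z|^2+|\Gamma\pi z|^2,\qquad q'(z)=q(z)+R^2|\pi z|^2.$$

Fix $u_0\in A$ and consider the sums of $R$ vectors $\tilde u-\tilde u_0$ with $u\in A$. They satisfy $q\le CR^2n$. Their images under $\pi$, restricted to the shattered coordinates, contain a grid of $(R+1)^d$ points with mesh at least $1/s$. Keep one sum for each grid point, and add to it any integer vector $z$ with $q'(z)\le R^2n$. Since $|\pi z|\le\sqrt n$, each result is obtained at most $C^n$ times. Hence
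$$\#\{z\in\mathbb Z^n:q(z)\le CR^2n\}\ge R^dC^{-n}\,\#\{z\in\mathbb Z^n:q'(z)\le R^2n\}.$$

Let $E$ be a rational subspace maximizing $R^{\dim E}/\det_qE$. Bound the left side from above and the right side from below by Lemma 9.2. Since $q\ge|\cdot|^2$, we obtain
$$R^dC^{-n}\le\frac{\det_{q'}E}{\det_qE}\le\prod_i(1+R^2t_i^2)^{1/2}\le C^nR^{\operatorname{rk}_{1/R}(\pi P_E)},$$
where the $t_i$ are the singular values of $\pi P_E$. Fixing $R$ large gives $\operatorname{rk}_{1/R}(\pi P_E)\ge2cN$.

Comparison of $E$ with the zero subspace gives
$$\det E\cdot\det\big(1+(\Gamma\pi P_E)^T\Gamma\pi P_E\big)^{1/2}={\det}_qE\le R^n.$$
Both factors are at least $1$. So $\det E\le R^n$, and $\Gamma\pi P_E$ is tight.

Proposition 6.1 gives $E'$ in a fixed family of size $e^{o(N^2)}$ with $P_{E'}\approx P_E$. Then $\pi P_{E'}$ has at least $\rho$ singular values larger than $1/(2R)$. Let $U$ consist of its first $\rho$ left singular vectors, with one choice fixed for each $E'$. These matrices form $\mathcal U$. We can write $U=\pi P_{E'}G$ with $\|G\|\le2R$, and we take $U'=\pi P_EG$. ∎

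## 7 Large deviations principle

The parameters $s,\theta$ remain fixed. The main estimate is the following.

**7.1 Proposition.** *Let $n\le N$, and let $X$ be a symmetric $n\times n$ matrix with independent regular entries on and above the diagonal. Let $Z$ be deterministic and symmetric, with $\|Z\|_{HS}^2=O(N)$. For $\varepsilon=o(1)$ and $0\le r\le N$,*
$$\log\mathbb P\big(\operatorname{rk}_\varepsilon(X/\sqrt N+Z)\le r\big)\le-\theta\,\Psi(n,r)+o(N^2).$$

### First step: flat extensions

Fix $\eta>0$, and let $c$ and $\rho$ be given by Proposition 6.3. Fix $\gamma\in(0,1)$, and let $m=\lfloor\gamma N\rfloor$, $k\le N$ and $0<\varepsilon=o(1)$.

Let $B=X'/\sqrt N+Z'$ be a $k\times m$ matrix, where $X'$ has independent regular entries and $Z'$ is deterministic with $\|Z'\|=O(1)$. Let $C$ be an independent symmetric $m\times m$ random matrix. For a symmetric $k\times k$ matrix $D$, we say that $(B,C)$ is *flat over $D$* if there is $T$ with
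$$\|T\|\le2/\gamma,\qquad\|B-DT\|\le\varepsilon,\qquad\|C-B^TT\|\le\varepsilon.$$
We call $D$ *rich* if this event has probability larger than $e^{-\theta km+\eta mN}$.

**7.2 Lemma.** *There are $\varepsilon'=o(1)$ and a deterministic family $\mathcal W$ of $e^{o(N^2)}$ subspaces of codimension $\rho$ in $\mathbb R^k$ with the following property. Every rich $D$ with $\|D\|_{HS}^2=O(N)$ and $\operatorname{rk}_\varepsilon D\le r$ satisfies*
$$\operatorname{rk}_{\varepsilon'}(P_WDP_W)\le r-2\rho+o(N)\quad\text{for some }W\in\mathcal W.$$

*Proof.* Fix a value of $C$ for which the event $\mathcal A$ that $(B,C)$ is flat over $D$ has probability at least $e^{-\theta km+\eta mN}$. Let $D^\dagger=\phi(D)$ with $\phi(\lambda)=\lambda^{-1}\mathbf 1_{|\lambda|>\varepsilon}$, and let $\Lambda=1+2/\gamma$. On $\mathcal A$, writing $B=DT+(B-DT)$ gives
$$\|D^\dagger B\|\le\Lambda,\qquad\|B-DD^\dagger B\|\le\Lambda\varepsilon.\tag{7}$$
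Consequently, in operator norm,
$$B^TD^\dagger B=T^TDD^\dagger B+O(\varepsilon)=T^TB+O(\varepsilon)=C+O(\varepsilon).$$

Let $b_i$ be the columns of $B$. Put $w_i=\sqrt N(b_i,D^\dagger b_i)\in\mathbb R^{2k}$ and $Q=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. On $\mathcal A$ we have $|w_i|^2=O(N)$ and
$$\sum_{i,j}\big(\langle w_i,Qw_j\rangle-NC_{i,j}\big)^2=O(\varepsilon^2N^3).$$
Richness forces $k\asymp N$. So Theorem 5.1 applies under $\mathbb P(\cdot\mid\mathcal A)$, and we may assume $\delta\ge\varepsilon$.

For $i\in S$, let $A_i$ be the set of values of the $i$-th column $x_i$ of $X'$ for which
$$|D^\dagger b_i|\le\Lambda,\qquad|b_i-DD^\dagger b_i|\le\Lambda\delta,\qquad|(1-\Pi_i)(w_i-a_i)|\le\delta\sqrt N.$$
By (7) and the independence of the columns, $\prod_{i\in S}\mathbb P(x_i\in A_i)\ge\mathbb P(\mathcal A)e^{-o(N^2)}$. Hence some $i\in S$ satisfies $\mathbb P(x_i\in A_i)\ge e^{-\theta k+\eta N/2}$.

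Write $\Pi=\Pi_i$, and define a positive semidefinite matrix $\Gamma$ by
$$|\Gamma u|^2=\min_{v\in\mathbb R^k}\Big\{|v|^2+\delta^{-2}|u-Dv|^2+\delta^{-2}|(1-\Pi)(u,v)|^2\Big\}.$$
The minimizer is a linear function $v=L_0u$. For $u,u'\in A_i$, the choice $v=D^\dagger(u-u')$ gives $|\Gamma(u-u')|^2\le12\Lambda^2N$.

Proposition 6.3 now gives $U'\approx U$ with $\Gamma U'$ tight. Here $U$ belongs to one of $m$ families of size $e^{o(N^2)}$, none of which depends on $D$. Let $\mathcal W$ consist of the spaces $W=(\operatorname{Im}U)^\perp$.

Put $L=L_0U'$ and $V=\binom{U'}L$. By the definition of $\Gamma$, the matrices $L$, $\delta^{-1}(U'-DL)$ and $\delta^{-1}(1-\Pi)V$ are tight. Thus $DL\approx U$ and $V\approx\Pi V$, and
$$U^TL\approx V^TQV\approx V^T\Pi Q\Pi V\approx0.$$
It follows that
$$K:=\begin{pmatrix}D&U\\U^T&0\end{pmatrix}\approx\begin{pmatrix}1\\L^T\end{pmatrix}D\begin{pmatrix}1&L\end{pmatrix},$$
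so $\operatorname{rk}K\lesssim r$. In the decomposition $W\oplus\operatorname{Im}U\oplus\mathbb R^\rho$,
$$K=\begin{pmatrix}D_{11}&D_{12}&0\\D_{21}&D_{22}&1\\0&1&0\end{pmatrix}.$$
Block row and column operations with tight coefficients remove $D_{12}$, $D_{21}$ and $D_{22}$. Therefore $\operatorname{rk}D_{11}\lesssim r-2\rho$. This holds for every sequence of admissible $D$, and hence uniformly with some $\varepsilon'=o(1)$. ∎

### Second step: induction on the rank

*Proof of Proposition 7.1.* Fix $\eta>0$, with $c$ and $\rho$ as above. We prove by induction on $j$ that, for all data as in the proposition with $r<jcN$,
$$\log\mathbb P\big(\operatorname{rk}_\varepsilon(X/\sqrt N+Z)\le r\big)\le-\theta\Psi(n,r)+\eta nN+o(N^2).\tag{8}$$
Taking $j>1/c$ and then letting $\eta\to0$ gives the proposition. The case $j=0$ is empty.

For the induction step, assume $\varepsilon>0$ and fix a small $\gamma\le c/2$. The constants in the terms $O(\gamma N^2)$ below do not depend on $\gamma$, so it suffices to prove (8) up to such a term. In particular, we may assume $n\ge r+3\gamma N$.

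Remove from $Z$ its $\lfloor\gamma N\rfloor$ eigenvalues of largest modulus. Then $\|Z\|=O(1)$, and it suffices to bound the probability that $Y=X/\sqrt N+Z$ satisfies $\operatorname{rk}_\varepsilon Y\le r+\gamma N$. Put
$$r'=r+2\gamma N,\quad m=\lfloor\gamma N\rfloor,\quad\ell=\lfloor(n-r')/m\rfloor,\quad k_l=n-(\ell-l)m\quad(0\le l\le\ell).$$
Thus $r'\le k_0\le r+3\gamma N$.

On our event, apply Lemma 9.1 to the spectral subspace of $Y$ for $[-\varepsilon,\varepsilon]$. We obtain a set $S$ of $\ell m$ indices and a matrix $R$ whose rows indexed by $S$ form the identity, with $\|R\|\le2/\gamma$ and $\|YR\|\le2\varepsilon/\gamma$. At the cost of a factor $2^N$ we fix $S$, and we relabel so that it consists of the last indices.

Let $D_l$ be the leading minor of $Y$ of size $k_l$, and write
$$D_{l+1}=\begin{pmatrix}D_l&B_l\\B_l^T&C_l\end{pmatrix}.$$
The columns of $R$ indexed by the new block have the form $(-T,1,0)$, read from top to bottom. So every $(B_l,C_l)$ is flat over $D_l$, with $2\varepsilon/\gamma$ in place of $\varepsilon$. Also $\operatorname{rk}_\varepsilon D_l\le r+\gamma N$ for every $l$.

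*Case 1: no $D_l$ with $l<\ell$ is rich.* By successive conditioning, the logarithm of the probability of this case is at most
$$\sum_{l<\ell}(-\theta k_lm+\eta mN)\le-\tfrac\theta2(n^2-r^2)+\eta nN+O(\gamma N^2).$$
This is the required bound.

*Case 2: there is a last index $l<\ell$ for which $D_l$ is rich.* Put $k=k_l$. Let $\mathcal R$ be the event that $D_l$ is rich and $\operatorname{rk}_\varepsilon D_l\le r+\gamma N$. Conditioning successively on the later minors, the logarithm of the probability of this case is at most
$$\log\mathbb P(\mathcal R)-\tfrac\theta2(n^2-k^2)+\eta(n-k)N+O(\gamma N^2).\tag{9}$$
By Lemma 7.2, $\mathcal R$ implies $\operatorname{rk}_{\varepsilon'}(P_WD_lP_W)\le r'-2\rho$ for one of $e^{o(N^2)}$ deterministic subspaces $W$ of dimension $k-\rho$. In particular, $\mathcal R$ is empty unless $2\rho\le r'$.

Fix $W$. Lemma 9.1 gives a set $S'$ of $\lfloor k-\rho-\gamma N\rfloor$ indices and a deterministic $R'$ with range in $W$, such that $\|R'\|\le2/\gamma$ and the rows of $R'$ indexed by $S'$ form the identity. Then
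$$R'^TD_lR'=X_{S'\times S'}/\sqrt N+Z'',$$
where $Z''$ depends only on the entries outside $S'\times S'$, and $\|Z''\|_{HS}^2=O(N)$. This matrix has at most $r'-2\rho$ singular values larger than $4\varepsilon'/\gamma^2$.

Since $r'-2\rho\le r-cN$, we may condition on $Z''$ and apply the induction hypothesis. After the union bound over $W$,
$$\log\mathbb P(\mathcal R)\le-\theta\Psi(k-\rho,r'-2\rho)+\eta kN+O(\gamma N^2).$$
Insert this in (9) and use (2). The result is at most $-\theta\Psi(n,r')+\eta nN+O(\gamma N^2)$. As $\Psi(n,r')=\Psi(n,r)+O(\gamma N^2)$, this proves (8). ∎

### Third step: general entries

*Proof of Theorem 1.2.* Fix $p>0$ and $0<\theta<h$. By Chernoff's inequality,
$$\mathbb P(\|X_N\|_{HS}^2>MN)\le e^{-C(M)N^2},\qquad\text{with }C(M)\to\infty\text{ as }M\to\infty.$$
Suppose that $\|X_N\|_{HS}^2\le MN$ and that some interval of radius $\varepsilon_N$ contains at least $pN$ eigenvalues. Then
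$$\operatorname{rk}_{\varepsilon_N+1/N}(X_N-\lambda)\le(1-p)N\tag{10}$$
for one of $O(N)$ bounded values $\lambda\in N^{-1}\mathbb Z$.

Generate each off-diagonal entry by drawing $s$ independent copies of $X_{1,2}$ and selecting one of them uniformly. Let $\beta_s$ be the probability that the empirical law of the $s$ copies is not regular. We have $\sup_y\mathbb P(X_{1,2}\in[y,y+1/s])\to e^{-h}<e^{-\theta}$. The Dvoretzky–Kiefer–Wolfowitz inequality and the tail assumption therefore show that $\beta_s$ decays exponentially in $s$.

Call a position $i\le j$ *bad* if it is diagonal or if its empirical law is not regular. Let $b$ be the number of bad positions. Condition on all the empirical laws and on the bad entries.

Replace the bad entries by independent variables with a fixed regular law, and call the resulting matrix $X'$. That law has an atom $a_0$ of mass at least $1/s$. Let $Z_{i,j}=(X_{i,j}-a_0)/\sqrt N$ at bad positions, and $Z_{i,j}=0$ elsewhere. With probability at least $s^{-b}$, independently of the other entries, $X'/\sqrt N+Z=X_N$. On $\{\|X_N\|_{HS}^2\le MN\}$ we have $\|Z\|_{HS}^2=O(N)$.

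By Proposition 7.1, the probability that (10) holds and $\|X_N\|_{HS}^2\le MN$ is thus at most
$$\mathbb E[s^b]\,e^{-\theta\Psi(N,(1-p)N)+o(N^2)},\qquad\text{where }\mathbb E[s^b]\le s^Ne^{s\beta_sN^2}.$$
Letting $s\to\infty$, $M\to\infty$ and $\theta\to h$ yields
$$\limsup_{N\to\infty}\frac1{N^2}\log\mathbb P\Big(\sup_\lambda\mu_{X_N}([\lambda-\varepsilon_N,\lambda+\varepsilon_N])\ge p\Big)\le-J(p).\tag{11}$$

Since $J$ is nondecreasing, this is the LDP upper bound for both sequences. It also gives the lower bound at $0$, which is all that is needed when $h=\infty$. When $h<\infty$, $J$ is strictly increasing. The lower bound at $p$ then follows from (1), together with (11) at $p+\delta$. ∎

*Proof of Theorem 1.3.* Suppose that $\mu(\{\lambda\})\ge p>0$ and $I^-(\mu)<J(p)$. Choose $p'<p$ and $v$ with $I^-(\mu)<v<J(p')$. Along a subsequence, there are $\delta_N\to0$ such that $\mathbb P(d(\mu_{X_N},\mu)<\delta_N)\ge e^{-vN^2}$. On this event, $\mu_{X_N}([\lambda-2\delta_N,\lambda+2\delta_N])\ge p'$ for large $N$. This contradicts (11).

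The measure $\mu_p$ is a limit of spectral measures of matrices of corank at least $pN-1$, so $\mu_p(\{0\})\ge p$. Finally, (1) gives $I^+(\mu_p)\le J(p)$ when $h<\infty$. When $h=\infty$, only $p=0$ needs a proof, and this is Wigner's theorem. ∎

## 8 Computations for Rademacher entries

*Proof of Theorem 1.4.* **(a)** The measure $\mu_{X_N}$ has second moment $1$ and mean $O(N^{-1/2})$. So all its possible limit points lie in $\mathcal K$, and $I^-=\infty$ outside $\mathcal K$.

Each sign matrix has probability $2^{-N(N+1)/2}$. It remains to show that every $\mu\in\mathcal K$ is the limit of the spectral measures of some sequence of normalized symmetric sign matrices, one of each size. The set of such limits is closed.

Spectral measures of symmetric circulant matrices $S$ with zero diagonal and rows of norm one are dense in $\mathcal K$. The integers $2^a12^b$ are orders of Hadamard matrices, and the ratio of consecutive ones tends to $1$. We may therefore assume that $\mu=\mu_S$, where $S_{i,j}=\pm c/q_{i,j}$ for $i\ne j$ and the $q_{i,j}$ are Hadamard orders.

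We first equalize the nonzero entries. For a Hadamard order $q$, the space $\mathbb R^{q^2}$ has three orthonormal bases $B_0,B_1,B_2$ whose mutual inner products are all $\pm1/q$ [WB]. To construct them, place normalized Hadamard rows on the horizontal, vertical and diagonal lines of $(\mathbb Z/q\mathbb Z)^2$.

For each pair $e=\{i<j\}$, take these bases with $q=q_{i,j}$. Put $O_{i,e}=B_1$, $O_{j,e}=B_2$, and $O_{l,e}=B_0$ for $l\notin e$. Let $O_i=\bigotimes_eO_{i,e}$. For $i\neq j$, the nonzero entries of $O_i^TO_j$ have modulus $q_{i,j}/T^2$, where $T=\prod_{l\ne i}q_{i,l}$ does not depend on $i$.

The block matrix $S'=(S_{i,j}O_i^TO_j)_{i,j}$ has spectral measure $\mu$ and rows of norm one, and all its nonzero entries have the same modulus. So it is $d^{-1/2}$ times a signed adjacency matrix of a $d$-regular graph $\mathsf G$.

We now make it dense, as in the construction of Steiner frames [FMT]. By Wilson's theorem [W], for all large $v\equiv1$ modulo twice the number of edges of $\mathsf G$, the edges of the complete graph $K_v$ can be partitioned into copies of $\mathsf G$. Take the direct sum of the corresponding copies of $S'$, and group the indices according to the vertices of $K_v$. There are $v$ groups, each of size $u=(v-1)/d$. Between two distinct groups there is exactly one nonzero entry.

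Conjugate each group by the orthogonal matrix $u'^{-1/2}H\oplus1$, where $H$ is a Hadamard matrix of order $u'=u-o(u)$. The result has size $N=uv$ and spectral measure $\mu$. All but $o(N^2)$ of its entries have modulus $1/(u'\sqrt d)=(1+o(1))N^{-1/2}$. Its squared Hilbert–Schmidt norm is $N$, so it is within $o(\sqrt N)$ of a normalized symmetric sign matrix in that norm. Consecutive admissible values of $N$ have ratio tending to $1$, and adding $o(N)$ rows and columns covers all sizes.

**(b)** Let $\mu$ be supported on $\{c-\sigma,c+\sigma\}$, and let $\delta_N\to0$. By (a) and the subsequence argument used for Theorem 1.3, it suffices to show that at most $e^{o(N^2)}$ sign matrices satisfy $d(\mu_{X_N},\mu)<\delta_N$.

Put $Y=X_N-c$. The spectral theorem gives $\|Y^2-\sigma^2-BB^T\|_{HS}^2=o(N)$, where $B$ has size $N\times\ell$, $1\le\ell=o(N)$ is deterministic, and $\|B\|_{HS}^2=O(N)$.

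Let $\beta=\ell/N$. Round the entries of $B$, independently and without bias, to the grid $\beta N^{-1/2}\mathbb Z$. The resulting matrix $B'$ satisfies $\mathbb E\|B'B'^T-BB^T\|_{HS}^2=O(\beta^2N)$. By a volume bound, $B'$ lies in a deterministic set of size $(C\beta^{-3/2})^{N\ell}=e^{o(N^2)}$.

So we may fix $B'$ and take $X$ uniform among the sign matrices with $\|Y^2-\sigma^2-B'B'^T\|_{HS}^2=o(N)$. Apply Theorem 5.1 with $Q=1$ to the columns of $\sqrt NY$. The projections $\Pi_i$ then have rank $o(N)$. By a net argument, only $e^{o(N)}$ sign vectors lie within $o(\sqrt N)$ of an affine subspace of dimension $o(N)$. Thus a set of $e^{o(N^2)}$ matrices has probability at least $e^{-o(N^2)}$, which proves the claim.

**(c)** Partition the indices into $r=(1-p)N+O(1)$ classes of bounded size, with $\varrho(\{j\})N+O(1)$ classes of size $j$ for each $j\ge1$. Force each block between two distinct classes to be constant. This has probability $2^{-(N^2-r^2)/2+O(N)}$.

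Conditionally on this event, and up to the negligible diagonal blocks, $X_N$ has the spectrum of $\Delta^{1/2}X'_N\Delta^{1/2}$. Here $X'$ is a Rademacher Wigner matrix, and $\Delta$ is the diagonal matrix of class sizes, padded with zeros. By asymptotic freeness [AGZ, Section 5.4], the spectral measure converges to $\varrho\boxtimes\sigma_1$. Hence $I^+(\varrho\boxtimes\sigma_1)\le J(p)$. This measure has mass at least $p$ at $0$, so Theorem 1.3 gives the matching bound. ∎

## 9 Appendix

### Linear algebra and lattice tools

**9.1 Lemma.** *Let $K\subset\mathbb R^n$ be a subspace, with $n\le N$, and let $j\le\dim K-\gamma N$ be a positive integer. There are a set $S$ of $j$ indices and an $n\times j$ matrix $R$ with range in $K$, such that $\|R\|\le2/\gamma$ and the rows of $R$ indexed by $S$ form the identity.*

*Proof.* Put $d=\dim K$ and $P=P_K$. The restricted invertibility theorem [SS] states that, if $\sum_{i\le n}v_iv_i^T$ is the identity of a $d$-dimensional space and $0<t<1$, then some $\lfloor t^2d\rfloor$ of the $v_i$ have a Gram matrix at least $(1-t)^2d/n$. Take $v_i=Pe_i$ and $t^2=j/d$, so that $1-t\ge\gamma N/(2d)$. We obtain $P_{S\times S}\succeq\gamma^2/4$, and we set $R=P_{[n]\times S}P_{S\times S}^{-1}$. ∎

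**9.2 Lemma.** *There is an absolute constant $C_0$ such that, for every Euclidean lattice $\mathcal L$ of rank $n$ and every $R>0$,*
$$V\le\#\{z\in\mathcal L:|z|\le R\sqrt n\}\le C_0^nV,\qquad V=\max_{\mathcal L'\subset\mathcal L}\frac{R^{\operatorname{rank}\mathcal L'}}{\det\mathcal L'},$$
*where the maximum is over sublattices and $\det\{0\}=1$.*

*Proof.* Scale so that $R=1$. In the span of $\mathcal L'$, a ball of radius $\sqrt n/2$ has volume at least $1$. Some translate of it thus contains at least $1/\det\mathcal L'$ points of $\mathcal L'$. Taking differences gives the lower bound.

A lattice is *stable* if its determinant is $1$ and all its sublattices have determinant at least $1$. Regev and Stephens-Davidowitz [RS, Section 6] proved that a stable lattice of rank $d$ has covering radius $O(L_d\sqrt d)$, where $L_d$ is the slicing constant. Klartag and Lehec [KL] proved that $L_d=O(1)$.

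Consider the canonical filtration $\{0\}=\mathcal L_0\subset\dots\subset\mathcal L_k=\mathcal L$ [RS, Section 2]. The quotients $\mathcal L_i/\mathcal L_{i-1}$, realized in mutually orthogonal subspaces $F_i$, are stable lattices scaled by factors $t_1\le\dots\le t_k$. Let $T$ be the contraction acting as $\min(1,1/t_i)$ on $F_i$.

The lattice $T\mathcal L$ has determinant $\det\mathcal L_j$ for some $j$. Its covering radius is $O(\sqrt n)$, because squared covering radii are subadditive along a filtration. The Voronoi cells of its points of norm at most $\sqrt n$ therefore lie in a ball of volume at most $C_0^n$. So there are at most $C_0^n/\det\mathcal L_j\le C_0^nV$ such points. Since $T$ is a contraction, the same bound holds for $\mathcal L$. ∎

### An entropy inequality

**9.3 Lemma.** *For probability measures $\mathbb P,\mathbb P'$ and any event $\mathcal E$,*
$$\mathbb P(\mathcal E)\log\frac1{\mathbb P'(\mathcal E)}\le D(\mathbb P\,\|\,\mathbb P')+\log2.$$

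This is the data processing inequality for $\mathbf 1_{\mathcal E}$. We use it with $\mathbb P$ a joint law and $\mathbb P'$ the product of its two marginals, so that the relative entropy is the mutual information.
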